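\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,parskip}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ques}[equation]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\TS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\KL}{KL}

\title{$L^q$-spectra of self-affine measures with overlaps:\\ closed forms, generic formulae, and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the $L^q$-spectrum, for every $q\geq0$, of overlapping self-affine measures generated by diagonal systems in $\R^d$. For $q>1$ the answer is a closed form which corrects that of Falconer--Miao. It holds for almost all translations when the norms are less than $1/2$, so in the diagonal case Falconer's generic formula extends from $1<q\leq2$ to all $q>1$. For triangular matrices we show that his formula can fail at any given $q>2$. Our formulae also hold under explicit conditions. In particular, for a common linear part whose eigenvalues have distinct moduli, it is enough that no coordinate has exact overlaps. The proofs rest on a pointwise bound for weighted counts of overlapping cylinders.
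\end{abstract}

\section{Introduction and summary of results}

Fraser, Lee, Morris and Yu \cite{FLMY} showed that two natural closed form expressions are wrong for $q>1$. One was proposed by Fraser \cite{Fr} for the $L^q$-spectrum of planar diagonal systems. The other was proposed by Falconer and Miao \cite{FM} for the quantity $d_q$ which predicts the generic generalised $q$-dimension. In both cases \cite{FLMY} gave bounds in place of a formula. Separated systems have since been understood: Qiu and Wang \cite{QW} found closed forms in the plane under the rectangular open set condition, and Kolossv\'ary \cite{Ko} found a variational formula in $\R^d$ for systems with separated principal projections. Here we allow the cylinders to overlap.

First we consider individual diagonal systems $S_i(x)=\diag(a_{i1},\dots,a_{id})x+t_i$, with probabilities $p_i$. Under any one of three mild conditions we prove that, for all $q>1$, the generalised $q$-dimension of the self-affine measure is
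\begin{equation}\label{closed}
\sigma(q)=\max\Big\{w_1+\dots+w_d:\ w\in[0,1]^d,\ \ \sum_ip_i^q\prod_j|a_{ij}|^{w_j(1-q)}\leq1\Big\},
\end{equation}
and we give a variational formula for $0\leq q\leq1$, see Theorem \ref{main}. For $d=1$ and exponentially separated systems, these two ranges are due to Shmerkin \cite{Sh} and Barral--Feng \cite{BF2}; see \cite{CS,SU} for self-similar measures in higher dimensions. For overlapping diagonal systems, Z.~Feng \cite{ZF} computed the Hausdorff dimension of the measure under exponential separation. The exact overlaps conjecture on the line was recently proved by OpenAI \cite{OA} and Kittle--Kogler \cite{KK}, and Rapaport \cite{Ra} extended it to diagonal self-affine sets and to homogeneous diagonal measures. We obtain the whole $L^q$-spectrum under the hypotheses of his theorem on measures, see Corollary \ref{explicit}. To our knowledge this is new even for Bernoulli convolutions with transcendental parameter.

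Secondly, we consider generic translations. Falconer \cite{Fa} proved that, for matrices of norm less than $1/2$ and $1<q\leq2$, the generalised $q$-dimension is almost surely $\min\{d,d_q\}$, and asked what happens for other $q$. Barral and Feng \cite{BF} extended the range under further restrictions. They also observed that the formula cannot hold throughout $0<q<1$, and left open what should replace it. We show that $\min\{d,d_q\}=\sigma(q)$ for all triangular matrices, which replaces the bounds of \cite[Section 4]{FLMY} by an equality, see Theorem \ref{dq}. For diagonal matrices we answer Falconer's question for every $q\geq0$, see Theorem \ref{generic}. For triangular matrices we show that his range $q\leq2$ is sharp, see Theorem \ref{counter}.

The main tool is Theorem \ref{overlap}, which bounds the weighted number of cylinders containing an arbitrary point. Its proof borrows an idea from \cite{OA,KK,Ra}: disjoint blocks of very different lengths can supply many independent two-point fluctuations at a single scale. Conditioning on types is familiar from \cite{SSS}, and a worst-case growth rate is also used in \cite{SU}. The new ingredients are a system of matchings, which makes the first idea work in the supremum norm instead of for entropy, and an induction on the dimension of subspaces. We use no inverse theorem. The one substantial outside result is Theorem \ref{rap}, which is needed only under condition (S3) below.

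\section{Preliminaries and weighted overlap counts}

Let $\I=\{1,\dots,N\}$, with $N\geq2$.

\begin{defn}[Diagonal system]
A \emph{diagonal system} is a family of maps $S_i(x)=T_ix+t_i$, $i\in\I$, of $\R^d$, where $T_i=\diag(a_{i1},\dots,a_{id})$ and $0<|a_{ij}|<1$. It is \emph{ordered} if $|a_{i1}|>\dots>|a_{id}|$ for every $i$.
\end{defn}

Put $\kappa=\min|a_{ij}|$ and $r=\max|a_{ij}|$. After rescaling we may assume that each $S_i$ maps the closed unit ball $Q$ into itself. For $u\in\I^n$ write $S_u=S_{u_1}\circ\dots\circ S_{u_n}=T_u+t_u$. Numbers such as $p_u$ and $\rho_u$ are products over the letters of $u$. A \emph{type} of length $n$ is the set $W$ of all rearrangements of a word in $\I^n$. There are at most $(n+1)^N$ types of length $n$, and we write $T_W,p_W,\rho_W$ for the common values on $W$. For $J\subset\{1,\dots,d\}$, let $\pi_J$ be the projection to $\R^J$. The $j$th coordinate has \emph{no exact overlaps} if distinct words induce distinct maps of that coordinate.

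We assume one of the following.
\begin{itemize}
\item[(S1)] There is $B$ such that, for all large $n$, every type $W$ of length $n$, every non-empty $J$ and every affine subspace $P\subset\R^J$ of dimension $k<\#J$,
\[
\#\{u\in W:\dist(\pi_Jt_u,P)\leq e^{-Bn}\}\leq\|T_W\|^{-k}.
\]
\item[(S2)] The system is ordered, and there is $B$ such that, for all large $n$ and each $j$, the numbers $-\log|t_{u,j}-t_{v,j}|$, for $u\neq v\in\I^n$ of the same type, are finite and are covered by $B$ intervals of length $Bn$.
\item[(S3)] The system is ordered, $T_1=\dots=T_N$, and no coordinate has exact overlaps.
\end{itemize}
Each condition is invariant under rescaling, and is inherited by the iterates $\{S_u\}_{u\in\I^M}$ and by the coordinate projections of the system. We verify (S2) in Corollary \ref{explicit} and (S1) in Theorem \ref{generic}.

\begin{thm}\label{overlap}
Assume (S1), (S2) or (S3). If $0<\rho_i\leq1$ and $\sum_i\rho_i|\det T_i|\leq1$, then
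\[
\sup_{x\in\R^d}\ \sum_{u\in\I^n}\rho_u1_{S_u(Q)}(x)\leq e^{o(n)}.
\]
\end{thm}

The proof occupies the rest of this section. The letter $C$ denotes constants depending only on the system.

\subsection{Counting along subspaces}

For a $k$-dimensional linear subspace $V$ and an invertible matrix $A$, let $\Jac(A,V)$ be the factor by which $A$ multiplies $k$-dimensional volume on $A^{-1}V$. Then $\Jac(A,V)\leq\|A\|^k$ and $\Jac(AA',V)=\Jac(A,V)\Jac(A',A^{-1}V)$. Put
\[
G_k(n)=\sup_{\dim V=k,\ x\in\R^d}\ \sum_{u\in\I^n}\rho_u\Jac(T_u,V)\,1_{S_u(Q)+V}(x).
\]
If $x\in S_{uv}(Q)+V$, then $x\in S_u(Q)+V$ and $S_u^{-1}x\in S_v(Q)+T_u^{-1}V$. So $G_k$ is submultiplicative, and $\beta_k=\lim\frac1n\log G_k(n)$ exists. By hypothesis $\beta_d\leq0$, and Theorem \ref{overlap} says that $\beta_0\leq0$. The first lemma shows that many independent small displacements convert $G_k$ into $G_{k+1}$.

\begin{lem}\label{smooth}
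For each $M$ there is $m_0$ with the following property. Let $W$ be a type of length $M$, let $A=T_W$, let $\dim V=k<d$, and put
\[
g(y)=\rho_W\Jac(A,V)\,\#\{u\in W:t_u\in y+AQ+V\}.
\]
Suppose that $m\geq m_0$ and that $v_1,\dots,v_m\in AQ+V$ satisfy $\dist(v_i,V)\geq\kappa^{2M}$. Then, for all $y$,
\[
\sum_{b\in\{0,1\}^m}g\Big(y+\sum_ib_iv_i\Big)\leq C\,G_{k+1}(M)\sum_{b\in\{0,1\}^m}e^{-\dist(y+\sum_ib_iv_i,V)}.
\]
\end{lem}

\begin{proof}
We may assume that $y$ and the $v_i$ lie in $V^\perp$. Put $\eta=\kappa^{2M}$, so that $\eta\leq|v_i|\leq1$. If $m_0$ is large, at least $\eta^{-2}$ of the $v_i$ are within $\eta^3$ of one of them, say $v$. Let $\ell=\lfloor1/|v|\rfloor$, so that $1/2\leq\ell|v|\leq1$ and $\ell^2\leq\eta^{-2}$. Select $\ell^2$ of these vectors, fix the other $b_i$, and absorb their contribution into $y$. For uniformly random selected $b_i$, the point $Y=y+\sum b_iv_i$ is within $\eta$ of $y_0+Zv$. Here $y_0=y+\ell^2v/2$, and $Z$ is a centred binomial variable with $\ell^2$ trials. Thus $\mathbb P(Z=z)\leq C\ell^{-1}e^{-|z|/\ell}$ and $\mathbb E|Z|\leq\ell$.

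Define $\tilde g$ like $g$, with $3AQ$ in place of $AQ$. Since $\eta Q\subset AQ$, we have $g(Y)\leq\tilde g(y_0+sv)$ for $s\in[Z,Z+1]$. Also $\tilde g(y_0+sv)\neq0$ forces $|y_0+sv|\leq4$, and hence $|s|/\ell\geq|y_0|-4$. With $e=v/|v|$, it follows that
\[
\mathbb E\,g(Y)\leq\frac C\ell\int e^{-|s|/\ell}\tilde g(y_0+sv)\,ds\leq Ce^{-|y_0|}\int\tilde g(y_0+se)\,ds.
\]
Let $V'=V+\R e$. The set $\{s:se\in AQ+V\}$ is the projection of the ellipsoid $AQ\cap V'$ to the direction $e$, so it has half-length $h=\Jac(A,V')/\Jac(A,V)$. By convexity and symmetry, each line parallel to $e$ meets $3AQ+V$ in length at most $6h$. The last integral is therefore at most
\[
6\rho_W\Jac(A,V')\,\#\{u\in W:t_u\in y_0+3AQ+V'\}\leq CG_{k+1}(M).
\]
Finally, $\mathbb E|Y|\leq|y_0|+2$, so $\mathbb Ee^{-|Y|}\geq e^{-|y_0|-2}$ by Jensen's inequality.
\end{proof}

\subsection{The homogeneous case: finding few scales}

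This subsection is only needed under (S3). Let $T$ be a contracting diagonal matrix whose entries have distinct non-zero moduli. Say that $z\neq0$ has \emph{order} $\ell\in\mathbb Z$ if $|T^{1-\ell}z|_\infty<1\leq|T^{-\ell}z|_\infty$. A \emph{fair pair} of order $\ell$ is a measure $(\delta_x+\delta_y)/2$ with $x-y$ of order $\ell$. For a finitely supported probability measure $\nu$, let $c_\ell(\nu)$ be the largest total weight of such measures in a convex decomposition of $\nu$. We write $H$ for Shannon entropy and $kF$ for the $k$-fold sumset of $F$. The following is the case $n=1$ of \cite[Theorem 3.4]{Ra}, which extends \cite[Lemma 3.2]{OA}; compare \cite[Theorem 1.3]{KK}.

\begin{thm}[Rapaport]\label{rap}
There is $C=C(T)$ such that, for every probability measure $\nu$ on a finite set $F\subset Q$ and every $k\geq1$,
\[
k(H(\nu)-C)-\log\#(kF)\leq Ck^3\sum_\ell c_\ell(\nu).
\]
\end{thm}

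\begin{lem}\label{few}
Suppose that $T_i=T$ for all $i$, and let $F_n=\{t_u:u\in\I^n\}$. For every $\eps>0$ there is $B$ such that, for all large $n$, some $\Sigma\subset\mathbb Z$ with $\#\Sigma\leq Bn$ has the following property. If $U\subset F_n$ has no difference with order in $\Sigma$, then $\#U\leq e^{\eps n}$.
\end{lem}

\begin{proof}
Counting the digits used in each position gives $\#(kF_n)\leq(k+1)^{Nn}$. We claim that any probability measures $\nu_1,\dots,\nu_k$ on $F_n$ satisfy
\begin{equation}\label{sumset}
\sum_\ell\min\Big\{1,\sum_{i=1}^kc_\ell(\nu_i)\Big\}\leq Cn\log(k+1).
\end{equation}
We use averaged entropy, as in \cite{Ra}. Let $\mathcal D_\ell$ be the grid whose $j$th side is the largest power of $2$ not exceeding $|T_{jj}|^\ell$. These grids are nested. For a fixed integer $C_1$, let $h_\ell(\nu)$ be the entropy of $\mathcal D_{\ell+C_1}$ conditional on $\mathcal D_{\ell-C_1}$, averaged over translates of $\nu$. This is concave and translation invariant, and telescoping gives $\sum_\ell h_\ell(\nu)\leq2C_1H(\nu)$.

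If $C_1$ is large, the points of a fair pair of order $\ell$ always lie in different cells of $\mathcal D_{\ell+C_1}$, and they share a cell of $\mathcal D_{\ell-C_1}$ for at least half of the translates. Such a pair has $h_\ell\geq\frac12\log2$. The measure $\nu_1*\dots*\nu_k$ has a convex decomposition in which these pairs have weight
\[
1-\prod_i(1-c_\ell(\nu_i))\geq\tfrac12\min\Big\{1,\sum_ic_\ell(\nu_i)\Big\},
\]
and its entropy is at most $Nn\log(k+1)$. This proves \eqref{sumset}.

Call $U\subset F_n$ \emph{large} if $\#U>e^{\eps n}$, and let $\nu_U$ be the uniform measure on $U$. Theorem \ref{rap}, with $k$ such that $N\log(k+1)\leq k\eps/2$, gives $\sum_\ell c_\ell(\nu_U)\geq2cn$ for large $U$ and large $n$, where $c=c(\eps)>0$. Apply \eqref{sumset} to $m$ copies of $\nu_U$, where $C\log(m+1)\leq cm$. We find that $\Sigma(U)=\{\ell:c_\ell(\nu_U)\geq1/m\}$ has at most $Cn\log(m+1)$ elements, and that the other $\ell$ contribute at most $cn$. Hence $\sum_{\ell\in\Sigma(U)}c_\ell(\nu_U)\geq cn$.

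For as long as possible, choose large sets $U_1,U_2,\dots$ such that $U_i$ has no difference with order in $\bigcup_{i'<i}\Sigma(U_{i'})$. The sets $\Sigma(U_i)$ are disjoint, so after $k$ steps \eqref{sumset} gives $kc\leq C\log(k+1)$. The process therefore stops after a number of steps bounded in terms of $\eps$. Take $\Sigma=\bigcup_i\Sigma(U_i)$.
\end{proof}

\subsection{Blocks and their target scales}

Fix $M$, a subspace $V$ of dimension $k<d$, and a sequence $W_1,W_2,\dots$ of types of length $M$. Choose a word in $W_1\times W_2\times\cdots$, let $A_s$ be the linear part of its first $s$ letters, and put
\[
K_s=A_sQ+V,\qquad V_s=A_s^{-1}V.
\]
The sets $K_s$ decrease. For an interval $I=(a,b]$ whose endpoints are multiples of $M$, let $\Omega_I=W_{a/M+1}\times\dots\times W_{b/M}$. For $u\in\Omega_I$ put $X(u)=A_at_u$. The weight $\omega_I=\rho_u\Jac(T_u,V_a)\leq1$ does not depend on $u$. For $U\subset\Omega_I$ define
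\[
\|U\|=\omega_I\sup_x\#\{u\in U:X(u)\in x+K_b\}.
\]
This is subadditive under unions. It is submultiplicative under products over adjacent intervals, for the same reason as $G_k$. In particular $\|\Omega_I\|\leq G_k(M)^{(b-a)/M}$.

A pair $u,v\in\Omega_I$ has \emph{scale} $s$ if $X(u)-X(v)\in K_s\setminus K_{s+1}$. We shall repeatedly use the following fact:
\begin{equation}\label{colour}
\text{for each $s$, $\Omega_I$ splits into $C$ sets containing no pair of scale $s$.}
\end{equation}
To see this, apply $A_s^{-1}$ and project to $V_s^\perp$. A pair of scale $s$ is then at distance in $(\kappa,1]$, so it suffices to colour a grid of small cubes periodically.

For $M\mid n\mid L$, the \emph{blocks} of length $n$ are the intervals $(a,a+n]\subset(0,L]$ with $n\mid a$.

\begin{lem}\label{targets}
For each $\eps>0$ there is $B_1$ such that, for all $M,h$ and all large multiples $n$ of $M$, there are $h'>h$ and $L_0$ with the following property. Given $V$, $(W_l)$ and a multiple $L\geq L_0$ of $n$, we can give each block $I=(a,b]$ of length $n$ a set of integers $\TS_I\subset(b+h,b+h']$, its \emph{targets}, so that:
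\begin{itemize}
\item[(i)] $\#\TS_I\leq B_1n$, and each integer is a target of at most $B_1$ blocks;
\item[(ii)] at least $9/10$ of the blocks are \emph{regular}, meaning that $b+h'\leq L$ and that $\|U\|\leq e^{\eps n}$ for every $U\subset\Omega_I$ containing no pair with scale in $\TS_I$.
\end{itemize}
\end{lem}

\begin{proof}
Only boundedly many blocks have $b+h'>L$. A set whose points $X(u)$ lie in a translate of $K_b$ splits into $C$ sets with differences in $K_b$. By \eqref{colour}, it splits into $C^{h+2}=e^{o(n)}$ sets with differences in $K_{b+h+1}$. So it is enough to bound $\omega_I\#U$ when $U$ has differences in $K_{b+h+1}$ and no pair with scale in $\TS_I$.

\emph{Case (S1).} Choose an integer $B_1$ with $r^{B_1}\leq e^{-B}$, and take $h'=B_1n$ and $\TS_I=(b+h,b+h']$. Then (i) holds. The differences of $U$ lie in $K_{b+h'+1}$, so the points $t_u$, $u\in U$, are within $e^{-Bn}$ of a translate of $V_a$. All these words have the same type, so (S1) gives $\omega_I\#U\leq1$.

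\emph{Ordered systems.} Choose $h'>h$ so that $2r^{h'}$ is smaller than every non-zero $|t_{u,j}-t_{v,j}|$ with $u,v\in\I^n$. Put $\zeta=\kappa^{n+h'+1}/(4d^2)$. Consider two non-zero Pl\"ucker coordinates of $V_a$ whose index sets differ by one exchange. As the system is ordered, the modulus of their ratio is monotone in $a$ and changes by a definite factor at each step. So it lies in $[\zeta,1]$ for at most $C\log(1/\zeta)$ values of $a$. Discard the boundedly many blocks starting at such an $a$. For any other block, let $J$ index the largest Pl\"ucker coordinate of $V_a$. Then $V_a$ is the graph of a linear map $\R^J\to\R^{J^c}$ with entries smaller than $\zeta$ in modulus.

Let $u\neq v\in\Omega_I$ and $z=t_u-t_v$. For $a\leq s\leq b+h'+1$ and $D=A_a^{-1}A_s$, the choice of $\zeta$ gives
\[
\max_{j\notin J}|z_j/D_{jj}|\leq\frac1{2d}\ \Longrightarrow\ A_az\in K_s\ \Longrightarrow\ \max_{j\notin J}|z_j/D_{jj}|\leq2.
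\]
All coordinates of $z$ are non-zero, so $A_az\notin K_{b+h'}$. Hence every pair in $U$ has a scale $s\in(b+h,b+h']$, and for this $s$,
\begin{equation}\label{box}
\kappa/(2d)\leq\max_{j\notin J}|z_j/D_{jj}|\leq2.
\end{equation}

\emph{Case (S2).} Let $\TS_I$ consist of those $s\in(b+h,b+h']$ for which, for some $j$, the number $\log|(A_a)_{jj}/(A_s)_{jj}|$ is within $\log(2d/\kappa)$ of one of the intervals in (S2). This number grows by at least $\log(1/r)$ when $s$ increases by $1$, and by at least $n\log(1/r)$ when $a$ decreases by $n$. This gives (i). By \eqref{box}, $\#U\leq1$.

\emph{Case (S3).} Let $\eps'\in(0,1)$ be small. Apply Lemma \ref{few} with $\eps'$ to each coordinate projection, and let $\Sigma$ be the union of the resulting sets. By \eqref{box}, the order of $\pi_{J^c}z$ is within $C$ of $s-a$. Let $\Sigma^+$ be the set of integers within this distance of $\Sigma$, so that $\#\Sigma^+\leq B'n$ with $B'=B'(\eps')$. For each block choose an integer $0\leq o_I<\eps'n$, uniformly and independently, and put
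\[
\TS'_I=(a+o_I+\Sigma^+)\cap(b+h,b+h'].
\]
Suppose first that $U$ has no pair with scale in $\TS'_I$. Split $U$ according to the first $o_I$ letters. In each part, the differences $z$ are $T^{o_I}$ times differences of points of $F_{n-o_I}$, and a translate of $F_{n-o_I}$ lies in $F_n$. Since $u\mapsto\pi_{J^c}t_u$ is injective, Lemma \ref{few} gives $\#U\leq(Ne)^{\eps'n}$.

Obtain $\TS_I$ from $\TS'_I$ by deleting the integers that lie in more than $B_1$ of these sets. Then (i) holds if $B_1\geq B'$. For a given $s$, each element of $\Sigma^+$ determines at most one block and offset producing $s$. So the expected number of sets $\TS'_I$ containing $s$ is at most $B'/\eps'$. By independence and Markov's inequality, each block loses on average at most $B'^2n/(\eps'B_1)$ integers. This is at most $\eps'n/20$ if $B_1$ is large. For some choice of offsets, therefore, at least $19/20$ of the blocks lose at most $\eps'n$ integers. For these blocks we remove the lost scales using \eqref{colour}, and obtain $\#U\leq(CNe)^{\eps'n}$. This suffices if $\eps'$ is small enough.
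\end{proof}

\subsection{Proof of Theorem \ref{overlap}}

Suppose that $\beta_0>0$. Then there is $k<d$ with $\beta:=\beta_k>0$ and $\beta_{k+1}\leq0$. We shall contradict the definition of $\beta$.

\emph{Parameters.} Take $B_1$ from Lemma \ref{targets}, applied with $\beta/4$. Choose $c>0$ small in terms of $\beta$ and $B_1$, as specified below. Put $\beta'=2\beta c/(5B_1)$, and fix $\eps>0$ with $3\eps<\min\{\beta/4,\beta'\}$. Choose $M$ so large that
\[
G_k(M)\leq e^{(\beta+\eps)M},\qquad G_{k+1}(M)\leq e^{\eps M},\qquad(M+1)^N\leq e^{\eps M},
\]
and so that $e^{\eps M}$ exceeds the constant $C$ in \eqref{step} below. Take $m_0$ from Lemma \ref{smooth} and an integer $\Lambda\geq\beta Mm_0/B_1$. Put $h_0=0$. For $i=1,\dots,\Lambda$, choose a large $n_i$, with $M\mid n_1\mid\dots\mid n_\Lambda$, and apply Lemma \ref{targets} with $n=n_i$ and $h=h_{i-1}+M$ to obtain $h_i=h'$. Finally, let $L$ be a large multiple of $n_\Lambda$.

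Fix $V$ and $(W_l)$, and assign targets to the blocks of all $\Lambda$ lengths. Two blocks are either disjoint or nested. Moreover,
\begin{equation}\label{nest}
\text{if $I'\subsetneq I$, each target of $I$ exceeds each target of $I'$ by more than $M$.}
\end{equation}

\emph{Marks.} We mark certain words of $\Omega_I$ at each target of $I$, treating shorter blocks first and the targets of each block in increasing order. The \emph{inner score} of $u\in\Omega_I$ is the total number of marks of its restrictions to the blocks $I'\subsetneq I$. At the target $s$, join $u,v\in\Omega_I$ if they have scale $s$, have the same inner score, and are marked at the same earlier targets of $I$. Choose a maximal matching in this graph, and mark the matched words at $s$.

Let $I$ be a regular block of length $n=n_i$. Call $u\in\Omega_I$ \emph{bad} if it is marked at fewer than $cn$ targets of $I$. Classify the bad words by their set of marks and their inner score, which is at most $\Lambda B_1n$. By maximality of the matchings, a pair in one class cannot have as its scale a target at which that class is unmarked. So \eqref{colour} splits each class into $C^{cn}$ sets to which Lemma \ref{targets}(ii) applies. Thus
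\[
\|\{\text{bad words}\}\|\leq(\Lambda B_1n+1)\sum_{m\leq cn}\binom{B_1n}{m}C^{cn}e^{\beta n/4}\leq e^{\beta n/2},
\]
provided that $c$ is small in terms of $\beta$ and $B_1$, and $n$ is large.

Let $\Omega^i\subset\Omega_{(0,L]}$ consist of the words for which at least half of the blocks of length $n_i$ are regular and carry a bad word. Summing over the possible sets of such blocks gives
\begin{equation}\label{badwords}
\|\Omega^i\|\leq2^{L/n_i}e^{\beta L/4}e^{(\beta+\eps)L/2}\leq e^{(3\beta/4+2\eps)L}.
\end{equation}
Let $\Omega^*$ be the complement of $\bigcup_i\Omega^i$. For a word in $\Omega^*$, at least $2/5$ of the blocks of each length are regular and carry a word that is not bad. So it has at least $2c\Lambda L/5$ marks at targets not exceeding $L$.

\emph{Weighting by marks.} For $u\in\Omega_{(0,lM]}$, let $\psi_l(u)$ be the total number of marks, over all blocks, at targets less than $(l+1)M$. Every target exceeds the end of its block by more than $M$, so $\psi_l$ depends only on the first $(l-1)M$ letters. Put $\gamma=\beta/(B_1\Lambda)$ and
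\[
\Phi_l=\omega_{(0,lM]}\sup_x\sum_{u\in\Omega_{(0,lM]}}e^{\gamma\psi_l(u)}1_{x+K_{lM}}(X(u)),\qquad\Phi_0=1.
\]
We claim that
\begin{equation}\label{step}
\Phi_l\leq Ce^{(\beta+\eps)M}\Phi_{l-1}.
\end{equation}
Fix $x$ and put $a=(l-1)M$. Let $g$ be the function in Lemma \ref{smooth} for $W_l$ and $V_a$, and let $y(u)=A_a^{-1}(x-X(u))$ for $u\in\Omega_{(0,a]}$. The quantity to be bounded is
\[
\omega_{(0,a]}\sum_{u\in\Omega_{(0,a]}}e^{\gamma\psi_l(u)}g(y(u)).
\]
Call a block \emph{active} for $u$ if the restriction of $u$ to it is marked at a target in $[lM,(l+1)M)$.

Suppose that $u$ has fewer than $m_0$ active blocks. Then $\gamma(\psi_l-\psi_{l-1})\leq\gamma Mm_0\leq1$. Since $g\leq G_k(M)$ and $g$ vanishes outside $Q+V_a$, these words contribute at most $eG_k(M)\Phi_{l-1}$.

For the other words we use $\gamma(\psi_l-\psi_{l-1})\leq\beta M$, which follows from Lemma \ref{targets}(i). By \eqref{nest}, the active blocks are disjoint. In an active block, swap the word for its partner in the matching at its first mark in $[lM,(l+1)M)$. This preserves its earlier marks and its inner score. By \eqref{nest}, all targets of the blocks inside it are less than $lM$, and all targets of the blocks strictly containing it are at least $(l+1)M$. So the swap preserves $\psi_{l-1}$, the set of active blocks, and their first marks in $[lM,(l+1)M)$.

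The swaps are thus commuting involutions. They partition these words into cubes $\{0,1\}^m$, with $m\geq m_0$, on each of which $\psi_{l-1}$ is constant and $y(u)=y+\sum b_iv_i$. Each swapped pair has scale in $[lM,(l+1)M)$, so $v_i\in T_{W_l}Q+V_a$ and $\dist(v_i,V_a)\geq\kappa^{2M}$. By Lemma \ref{smooth}, these words contribute at most
\[
Ce^{\beta M}G_{k+1}(M)\,\omega_{(0,a]}\sum_{u\in\Omega_{(0,a]}}e^{\gamma\psi_{l-1}(u)}e^{-\dist(y(u),V_a)}\leq Ce^{\beta M}G_{k+1}(M)\Phi_{l-1}.
\]
For the last inequality, cover $V_a^\perp$ by a lattice of unit balls. This proves \eqref{step}.

\emph{Conclusion.} Iterating \eqref{step} gives
\[
\|\Omega^*\|\leq e^{-2\gamma c\Lambda L/5}\Phi_{L/M}\leq e^{(\beta-\beta'+2\eps)L}.
\]
This bound and \eqref{badwords} are uniform in $V$ and $(W_l)$. There are at most $e^{\eps L}$ choices of $W_1,\dots,W_{L/M}$, so
\[
G_k(L)\leq\Lambda e^{(3\beta/4+3\eps)L}+e^{(\beta-\beta'+3\eps)L}.
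\]
Letting $L\to\infty$ gives $\beta_k<\beta$, which is a contradiction.\qed

\section{Diagonal systems and the $L^q$-spectrum}

Let $(p_i)$ be a probability vector with positive entries, and let $\mu=\sum_ip_i\,\mu\circ S_i^{-1}$ be the self-affine measure. We use the sign convention of \cite{FLMY}.

\begin{defn}[$L^q$-spectrum]
For $q\geq0$, let $Z_\delta(\mu)=\sum_R\mu(R)^q$, where $R$ runs over the $\delta$-mesh cubes of positive measure. When the limit exists, put
\[
\tau_\mu(q)=\lim_{\delta\to0}\frac{\log Z_\delta(\mu)}{-\log\delta},\qquad D_q(\mu)=\frac{\tau_\mu(q)}{1-q}\quad(q\neq1).
\]
The upper and lower limits of $\log Z_\delta(\mu)/((q-1)\log\delta)$ are written $\overline D_q(\mu)$ and $\underline D_q(\mu)$.
\end{defn}

For a probability vector $\theta$ on $\I$, put $\chi_j(\theta)=-\sum_i\theta_i\log|a_{ij}|$ and $\KL(\theta)=\sum_i\theta_i\log(\theta_i/p_i)$. Recall that a type $W$ of length $n$ with letter frequencies $\theta$ satisfies $\#W\leq e^{nH(\theta)}$ and $\#Wp_W\leq e^{-n\KL(\theta)}$, and that both bounds are sharp up to polynomial factors.

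A \emph{path} is a step function $\Theta$ from an interval $[0,\ell]$ to probability vectors such that $\int_0^\ell\chi_j(\Theta)\geq1$ for all $j$. Define
\[
e_\Theta(t)=\int_0^tH(\Theta)+\sum_{j=1}^d\Big(1-\int_0^t\chi_j(\Theta)\Big)^+,\qquad E(\Theta)=\min_te_\Theta(t),\qquad\KL(\Theta)=\int_0^\ell\KL(\Theta(t))\,dt.
\]

\begin{thm}\label{main}
Let $\mu$ be generated by a diagonal system satisfying (S1), (S2) or (S3). Then $\tau_\mu(q)$ exists for all $q\geq0$.
\begin{itemize}
\item[(a)] If $q>1$, then $D_q(\mu)=\sigma(q)$, as defined in \eqref{closed}.
\item[(b)] If $0\leq q\leq1$, then $\tau_\mu(q)=\max_\Theta\{(1-q)E(\Theta)-q\KL(\Theta)\}$. The maximum is attained by a path with at most $d$ pieces.
\end{itemize}
\end{thm}

As in the formula of \cite{Ko} for separated sponges, (b) uses one probability vector for each stretch between the times at which the coordinates reach the given scale. Both parts follow from the next lemma. We write $\det_JA=\prod_{j\in J}|A_{jj}|$, which is $1$ if $J$ is empty.

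\begin{lem}\label{frost}
Assume (S1), (S2) or (S3). Let $0<\delta<1$, let $W_1,\dots,W_n$ be types of length $M$, and put
\[
J_l=\{j:|(T_{W_1}\cdots T_{W_{l-1}})_{jj}|>\delta\},\qquad\nu=\sum_{u\in W_1\times\dots\times W_n}p_u\,\mu\circ S_u^{-1}.
\]
Then every cube $R$ of side $\delta$ satisfies
\[
\nu(R)\leq C_M(M+2)^{Nn}\,\nu(\R^d)\prod_{l=1}^n\max\{1/\#W_l,\ {\det}_{J_l}T_{W_l}\}.
\]
\end{lem}

\begin{proof}
The normalisation of $\nu$ is the law of $S_{u_1\cdots u_n}(y)$, where the $u_l$ are uniform in $W_l$, the point $y$ has law $\mu$, and all are independent. The indices with $J_l\neq\emptyset$ form at most $d$ runs $(a,b]$ on which $J_l=J$ is constant. Fix such a run, and put $A=T_{W_{a+1}}\cdots T_{W_b}$.

Given $u_1,\dots,u_a$, the random point can lie in $R$ only if $\pi_Jt_{u_{a+1}\cdots u_b}$ lies in a given box with sides $O_M(|A_{jj}|)$. Indeed, $J=J_b$ gives $\delta\leq\kappa^{-M}|(T_{W_1}\cdots T_{W_b})_{jj}|$ for $j\in J$. This box is covered by $O_M(1)$ translates of $\pi_JAQ$. Apply Theorem \ref{overlap} to the projection to $\R^J$ of the $M$th iterate, with weights
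\[
\rho_u=(M+1)^{-N}\min\{1,(\#W{\det}_JT_W)^{-1}\}\qquad(u\in W).
\]
It shows that the conditional probability of this event is at most
\[
C_Me^{o(b-a)}\prod_{a<l\leq b}(M+1)^N\max\{1/\#W_l,\ {\det}_JT_{W_l}\}.
\]
Absorb $e^{o(b-a)}$ by replacing $M+1$ with $M+2$, and multiply over the runs.
\end{proof}

\subsection{A closed form for $q>1$}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $w$ satisfy the constraint in \eqref{closed}. For a type $W$ of length $M$, the $M$th power of the constraint gives $\#Wp_W^q\leq\prod_j|(T_W)_{jj}|^{w_j(q-1)}$. Since $\#Wp_W\leq1$ and $0\leq w_j\leq1$, it follows that, for every $J$,
\begin{equation}\label{onewindow}
(\#Wp_W)^q\max\{1/\#W,\ {\det}_JT_W\}^{q-1}\leq\prod_{j\in J}|(T_W)_{jj}|^{w_j(q-1)}.
\end{equation}
Let $n$ be least with $r^{Mn}\leq\delta$. Then $\mu$ is a sum of at most $(M+1)^{Nn}$ measures $\nu$ as in Lemma \ref{frost}. For each $j$, the product of $|(T_{W_l})_{jj}|$ over those $l$ with $j\in J_l$ is at most $\delta$. So the lemma and \eqref{onewindow} give
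\[
Z_\delta(\nu)\leq\nu(\R^d)\max_R\nu(R)^{q-1}\leq\big(C_M(M+2)^{Nn}\delta^{w_1+\dots+w_d}\big)^{q-1}.
\]
Apply Minkowski's inequality, and let $\delta\to0$ and then $M\to\infty$. Since $n\sim\log\delta/(M\log r)$, we obtain $\underline D_q(\mu)\geq\sigma(q)$.

The reverse inequality is Falconer's general upper bound \cite{Fa}, and we include the argument. For $0\leq s\leq d$, let $\Delta_s=\{w\in[0,1]^d:\sum w_j=s\}$. The singular value function of a diagonal matrix is $\phi^s(A)=\max_{w\in\Delta_s}\prod_j|A_{jj}|^{w_j}$. Counting types and applying the minimax theorem, we have
\begin{equation}\label{minimax}
\begin{split}
P(s)&:=\lim_{M\to\infty}\frac1M\log\max_W\#Wp_W^q\,\phi^s(T_W)^{1-q}\\
&=\max_\theta\min_{w\in\Delta_s}\Big(H(\theta)+q\sum_i\theta_i\log p_i+(q-1)\sum_jw_j\chi_j(\theta)\Big)\\
&=\min_{w\in\Delta_s}\log\sum_ip_i^q\prod_j|a_{ij}|^{w_j(1-q)}.
\end{split}
\end{equation}
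If $\sigma(q)<s\leq d$, then $P(s)>0$, so some type has $\#Wp_W^q\phi^s(T_W)^{1-q}\geq1$. Let $\delta$ be the $\lceil s\rceil$th largest singular value of $T_W^n$. For $u\in W^n$, the set $S_u(Q)$ meets $O(\phi^s(T_W)^n\delta^{-s})$ mesh cubes. Jensen's inequality and the superadditivity of $x^q$ give $Z_\delta(\mu)\geq C^{-1}\delta^{s(q-1)}$. These scales form a geometric sequence, so $\overline D_q(\mu)\leq s$. Since $\overline D_q(\mu)\leq d$ always holds, we are done.
\end{proof}

\subsection{A variational formula for $0\leq q\leq1$}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We first find a convenient maximiser. To \emph{reduce} a path, find the times at which the integrals $\int_0^t\chi_j(\Theta)$ reach $1$, stop at the last of them, and replace $\Theta$ by its average on each of the intervals into which they cut the domain. These times do not change. By convexity, $\KL(\Theta)$ does not increase and $e_\Theta$ does not decrease at these times. The new function $e_\Theta$ is affine between them, so $E$ does not decrease. Reduced paths have at most $d$ pieces and bounded length. By compactness the maximum is attained, and we may choose a reduced maximiser $\Theta$ for which $\KL(\Theta)$ is least.

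We claim that $e_\Theta$ never decreases after it has increased. Otherwise there is a time $t$ with $e_\Theta(t)>E(\Theta)$ at which the slope changes from non-negative to negative. As $e_\Theta$ is convex where $\Theta$ is constant, $\Theta$ jumps at $t$. Average $\Theta$ over a small interval around $t$. This strictly lowers $\KL(\Theta)$. It leaves $e_\Theta$ unchanged before the interval, keeps it above $E(\Theta)$ on the interval, and does not lower it afterwards. Reducing the new path contradicts our choice.

Let the $m$th piece of $\Theta$ have length $\ell_m$ and value $\theta^m$. Let $J^m$ be the set of coordinates whose integral has not reached $1$ at its start, and put $\chi^m=\sum_{j\in J^m}\chi_j(\theta^m)$. The slope of $e_\Theta$ on this piece is $H(\theta^m)-\chi^m$, and $e_\Theta(0)=d=\sum_m\ell_m\chi^m$. The claim therefore gives
\begin{equation}\label{nostore}
E(\Theta)=\sum_m\ell_m\min\{H(\theta^m),\chi^m\}.
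\end{equation}

Put $L=\log(1/\delta)$. For the lower bound, choose types $W^m$ of length $M$ whose frequencies tend to $\theta^m$ as $M\to\infty$. Apply Lemma \ref{frost} to the sequence consisting of $\lceil\ell_mL/M\rceil$ copies of $W^m$, for $m=1,2,\dots$ in turn. Let $o(1)$ denote quantities which vanish as $L\to\infty$ and then $M\to\infty$. For all but a proportion $o(1)$ of the indices, $J_l$ is the corresponding $J^m$. Using \eqref{nostore}, we obtain a measure $\nu\leq\mu$ with
\[
\nu(\R^d)=e^{-L(\KL(\Theta)+o(1))},\qquad\max_R\nu(R)\leq\nu(\R^d)e^{-L(E(\Theta)-o(1))}.
\]
As $q\leq1$, we have $Z_\delta(\mu)\geq Z_\delta(\nu)\geq\nu(\R^d)(\max_R\nu(R))^{q-1}$. This is the required lower bound.

For the upper bound, cut each infinite word $u$ at the first times $n$ at which $|(T_{u_1\cdots u_n})_{jj}|\leq\delta$, for $j=1,\dots,d$. Classify words by these times and by the types of the pieces between them. There are $L^{O(1)}$ classes. Dividing time by $L$, each class defines a path $\Theta'$, and its part $\nu$ of $\mu$ has mass at most $e^{-L\KL(\Theta')}$.

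Let $Lt$ be zero or a cutting time. The class has at most $\exp(L\int_0^tH(\Theta'))$ prefixes of length $Lt$. Covering each of their cylinders shows that $\nu$ charges $O(e^{Le_{\Theta'}(t)})$ mesh cubes. On each piece $e_{\Theta'}$ is affine, apart from a final interval of length $1/L$. So one of these times has $e_{\Theta'}(t)\leq E(\Theta')+O(1/L)$. H\"older's inequality gives
\[
Z_\delta(\nu)\leq Ce^{L((1-q)E(\Theta')-q\KL(\Theta'))}.
\]
Sum over the classes, using the subadditivity of $x^q$.
\end{proof}

\subsection{Explicit conditions}

We call the $j$th coordinate \emph{exponentially separated} if there is $B$ such that $|t_{u,j}-t_{v,j}|\geq e^{-Bn}$ for all large $n$ and all $u\neq v\in\I^n$ of the same type. (In \cite{Sh} separation is required only for infinitely many $n$.)

\begin{cor}\label{explicit}
The conclusions of Theorem \ref{main} hold for an ordered system in each of the following cases.
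\begin{itemize}
\item[(i)] The maps have a common linear part and no coordinate has exact overlaps.
\item[(ii)] Each coordinate either is exponentially separated, or has algebraic contraction ratios and no exact overlaps.
\end{itemize}
\end{cor}

\begin{proof}
Case (i) is (S3). In case (ii) we verify (S2), which is clear for an exponentially separated coordinate. Suppose that $a_{1j},\dots,a_{Nj}$ lie in a number field, and consider the $m$ products of the $t_{i,j}$ with the elements of a basis of this field. There are integers $D,C$ such that each $D^n(t_{u,j}-t_{v,j})$, for $u,v\in\I^n$, is an integer combination of these $m$ numbers with coefficients at most $C^n$ in modulus. By Cramer's rule, any $m+1$ differences $z_0,\dots,z_m$ satisfy a non-trivial integer relation with coefficients at most $m!\,C^{mn}$ in modulus. For large $B$ we therefore cannot have $0<|z_{i+1}|<e^{-Bn}|z_i|$ for all $i$, since the first non-zero term of the relation would dominate. A greedy covering now uses at most $m$ intervals of length $Bn$.
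\end{proof}

The algebraic case of (ii) is an $L^q$ version of the theorem of \cite{Ra0}. Case (i) shows, for example, that the Bernoulli convolution with parameter $\lambda\in(1/2,1)$ has $D_q=1$ for all $q>1$, unless $\lambda$ is a root of a non-zero polynomial with coefficients in $\{-1,0,1\}$.

The ordering cannot simply be dropped. If $T_i=\lambda\,\mathrm{Id}$ in the plane, $p_i=1/N$, $N\lambda>1$, and the $t_i$ lie on the diagonal, then $\mu$ is supported on a line although $\sigma(q)>1$. We have not been able to answer the following question, even for $d=1$. The obstacle is the second bound in Lemma \ref{targets}(i).

\begin{ques}
Does Theorem \ref{main} hold for every ordered system in which no coordinate has exact overlaps?
\end{ques}

\section{Generalised $q$-dimensions in the generic setting}

For invertible contracting matrices $T_i$ and $q>1$, Falconer's $d_q$ is the unique zero of the increasing function
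\[
s\longmapsto\lim_{n\to\infty}\frac1n\log\sum_{u\in\I^n}p_u^q\,\phi^s(T_u)^{1-q}.
\]
Here $\phi^s$ is the singular value function: for $m-1<s\leq m\leq d$ it is $\alpha_1\cdots\alpha_{m-1}\alpha_m^{s-m+1}$, where $\alpha_1\geq\dots\geq\alpha_d$ are the singular values, and for $s>d$ it is $|\det|^{s/d}$. We write $\mu^t$ for the self-affine measure with translations $t=(t_i)\in\R^{dN}$.

\subsection{A closed form for triangular matrices}

\begin{thm}\label{dq}
If the $T_i$ are upper triangular, with diagonal entries $a_{ij}$, then $\min\{d,d_q\}=\sigma(q)$ for all $q>1$.
\end{thm}

\begin{proof}
By \eqref{minimax}, it suffices to show that for $0\leq s\leq d$ the function above equals the function $P(s)$ of the diagonal parts. By Weyl's inequalities, $\phi^s(T_u)$ is at least the value of $\phi^s$ on the diagonal part of $T_u$. So the function is at most $P(s)$.

Conversely, let $W$ be a type of length $M$ whose matrices have diagonal part $D$. A single diagonal conjugation brings all these matrices arbitrarily close to $D$. By submultiplicativity, $\phi^s(T_u)\leq C_{\eps,W}((1+\eps)\phi^s(D))^n$ for all $u\in W^n$. Restricting the sum to these words shows that the function is at least $\frac1M\log(\#Wp_W^q\phi^s(D)^{1-q})$. Maximise over $W$ and let $M\to\infty$.
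\end{proof}

\subsection{The generic formula for diagonal matrices}

\begin{thm}\label{generic}
Let the $T_i$ be diagonal, with $\|T_i\|<1/2$. Then (S1) holds for Lebesgue almost all $t$. For each such $t$ and every positive probability vector,
\[
D_q(\mu^t)=\min\{d,d_q\}=\sigma(q)\qquad\text{for all }q>1,
\]
and $\tau_{\mu^t}(q)$ is given by Theorem \ref{main}(b) for all $0\leq q\leq1$.
\end{thm}

\begin{proof}
Let $0\leq k<d$. Consider words $u^0,\dots,u^{k+1}\in\I^n$ with a common prefix $v$, followed by distinct letters $i_0,\dots,i_{k+1}$. For $\#J'=k+1$, put
\[
f(t)=\det\big(t_{u^m,j}-t_{u^0,j}\big)_{1\leq m\leq k+1,\ j\in J'}.
\]
This is a polynomial in $t$ of degree at most $d$. Deleting $v$ divides $|f|$ by $\det_{J'}T_v\geq\kappa^{dn}$. Set $t_i=0$ for all letters other than $i_0,\dots,i_{k+1}$. In each coordinate, the linear map from $(t_{i_m,j})_m$ to the translations of the shortened words is then the identity plus a matrix whose absolute row sums are at most $r/(1-r)<1$. It has a uniformly bounded inverse. So we can make the determinant for the shortened words equal to $1$ with $t$ in a fixed ball, and the supremum of $|f|$ on this ball is at least $\kappa^{dn}$.

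By the standard sublevel set estimate for polynomials, the part of any fixed ball on which $|f|\leq e^{-B'n}$ has measure $O((\kappa^{-dn}e^{-B'n})^{1/d})$. There are $O(N^{(d+1)n})$ such polynomials. If $B'$ is large, the Borel--Cantelli lemma shows that, for almost all $t$ and all large $n$, they all satisfy $|f(t)|>e^{-B'n}$.

Fix such a $t$ and put $B=B'+1$. Let $P\subset\R^J$ have dimension $k<\#J$, and let $U\subset\I^n$ consist of the words with $\dist(\pi_Jt_u,P)\leq e^{-Bn}$. If some vertex of the prefix tree of $U$ had $k+2$ children, we would obtain words as above with $|f(t)|=O(e^{-Bn})$ for any $J'\subset J$ of size $k+1$. This is impossible for large $n$. Hence $\#U\leq(k+1)^n\leq2^{kn}\leq r^{-kn}$, which gives (S1). The rest follows from Theorems \ref{main} and \ref{dq}.
\end{proof}

\subsection{A family of counterexamples for $q>2$}

The next result shows that Theorem \ref{generic} does not extend to the triangular setting of \cite{FM}.

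\begin{thm}\label{counter}
For every $q>2$ there are five upper triangular $2\times2$ matrices of norm less than $1/2$, and a probability vector, such that
\[
\overline D_q(\mu^t)<1\leq d_q
\]
for every $t$ with $t_{1,2}\neq t_{2,2}$. In particular, Falconer's formula fails for almost all $t$.
\end{thm}

\begin{proof}
Take $p=(\lambda,\lambda,c,c,\zeta)$, where $2\lambda+2c+\zeta=1$, and
\[
T_1=T_2=\lambda\,\mathrm{Id},\qquad T_3,T_4=c\begin{pmatrix}1&\pm1\\0&1/2\end{pmatrix},\qquad T_5=\zeta\begin{pmatrix}1&0\\0&2\end{pmatrix}.
\]
As $\lambda\uparrow1/2$ and $\zeta/c\to0$, the number
\[
\Gamma=\frac{c}{1-2\lambda}\,2^{q-1}(2\lambda)^{q\log2/\log(1/\lambda)}
\]
tends to $2^{q-2}$. Fix the parameters so that $\Gamma>1$ and all the norms are less than $1/2$. The upper left entry of $T_u$ is $p_u$, so $\sum_up_u^q\|T_u\|^{1-q}\leq1$ and $d_q\geq1$.

Let $v=t_1-t_2$, and fix $k$ such that $T_5^kv$ is parallel to $(\xi,1)$ with $|\xi|\leq2$. For $z\in\{3,4\}^n$ we have
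\[
T_z=c^n\begin{pmatrix}1&b_z\\0&2^{-n}\end{pmatrix},\qquad b_z=\sum_{i=0}^{n-1}\pm2^{-i},
\]
and all choices of signs occur. Choose $z$ with $|\xi+b_z|\leq2^{1-n}$, so that $|T_zT_5^kv|=O((c/2)^n)$. Put
\[
m=\Big\lfloor\frac{2\lambda n}{1-2\lambda}\Big\rfloor,\qquad n'=\Big\lceil\frac{n\log2}{\log(1/\lambda)}\Big\rceil,\qquad\delta=(c/2)^n\lambda^m.
\]
Consider the $\binom{n+m}n2^m$ words $u$ formed by interleaving $z$ with $m$ letters from $\{1,2\}$ and then appending $k$ copies of the letter $5$. Each satisfies
\[
p_u=2^n\delta\zeta^k,\qquad|T_uv|=O(\delta),\qquad\|T_u\|=O(2^n\delta).
\]

The segment joining the fixed points of $S_1$ and $S_2$ is parallel to $v$, and both maps send it into itself. So the cylinders indexed by $\{1,2\}^{n'}$ lie within $O(\lambda^{n'})=O(2^{-n})$ of it. Their images under $S_u$ therefore lie in one set of diameter $O(\delta)$, and carry total weight $p_u(2\lambda)^{n'}$. By the superadditivity of $x^q$,
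\[
Z_\delta(\mu^t)\geq C^{-1}\binom{n+m}n2^mp_u^q(2\lambda)^{qn'}\geq C^{-1}\delta^{q-1}\binom{n+m}n(2\lambda)^m(1-2\lambda)^n\,\Gamma^n,
\]
where $C$ does not depend on $n$. By Stirling's formula and the choice of $m$, we have $\binom{n+m}n(2\lambda)^m(1-2\lambda)^n=e^{o(n)}$. The scales $\delta$ decrease exponentially in $n$, with bounded consecutive ratios. Since $\Gamma>1$, we conclude that $\overline D_q(\mu^t)<1$.
\end{proof}

\subsection{An example}

In the plane, the candidate $u(q)$ for $d_q$ considered in \cite[Section 4.1]{FLMY} is obtained by restricting $w$ in \eqref{closed} to the boundary of the unit square. So it is correct exactly when the maximum is attained on that boundary.

The counterexamples in \cite{FLMY} have $T_1=\diag(c,d)$, $T_2=\diag(d,c)$ and $p=(1/2,1/2)$, where now $c>d>0$ are numbers with $c+d\leq1$. The constraint in \eqref{closed} is convex and symmetric in $w_1,w_2$, so the maximum is attained with $w_1=w_2$. Theorem \ref{dq} gives
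\[
d_q=\frac{2\log2}{\log(1/(cd))}\qquad\text{for all }q>1.
\]
If also $c<1/2$, Theorem \ref{generic} shows that this is the generalised $q$-dimension for all $q>1$ and almost all translations.

\end{document}
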